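# Bubbles Bound: The Least Energy of a Bubble in Flat Space and AdS

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine how light a five dimensional bubble of nothing can be when there is no Kaluza-Klein circle at infinity. Every $SU(2)$ invariant bubble in asymptotically flat or global AdS space which obeys the dominant energy condition satisfies $8GE/\pi\ge c_0r_*^2+c_1r_*^4/l^2$, where $\pi r_*^2$ is the least area of the two spheres in its exterior. The constants $c_0\approx1.33$ and $c_1=\sqrt6\,(2-\sqrt3)^{\sqrt3/2}$ are both optimal. This proves a conjecture of Copsey in sharp form. The area of the bubble itself cannot replace $\pi r_*^2$ in general, even if the bubble minimizes area and there is no horizon. Finally, I show that an asymptotically flat vacuum bubble with this symmetry cannot cut off null infinity as Witten's bubble does.

## 1 Introduction

Witten's bubble [1] is a hole in space, bounded by the surface on which a Kaluza-Klein circle closes off. It costs no energy and grows until it meets null infinity. Copsey [2, 3] found that five dimensional gravity has similar configurations with no circle at infinity. The single bubbles of [3] are time symmetric vacuum data

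$$
g=\frac{dr^2}{W(r)}+\frac{r^2}{4}\left(\sigma_1^2+\sigma_2^2+\gamma(r)\,\sigma_3^2\right),\qquad r\ge r_0, \tag{1.1}
$$

where $\gamma$ is a nearly arbitrary function running from zero to one. They exist in flat space and in AdS, and their initial expansion can be as rapid as one likes.

Two questions decide whether these bubbles are dangerous. The first is whether a large bubble can be light. On the basis of examples, it was conjectured in [3] that the energy is at least of order $r_0^2$, and at least of order $r_0^4/l^2$ for large bubbles in AdS. The second is whether an expanding bubble can reach infinity.

The inequalities known to me do not settle the first question. Hein and LeBrun [4] bound the mass sharply by the bubble area for Kähler metrics. The only Kähler member of (1.1) is the Burns-LeBrun metric [5], which is not the lightest. Bolt areas also appear in recent work on locally flat ends [6]. For the squashed sphere model of [7], Dafermos and Holzegel [8] and Khuri and Kunduri [9] proved Penrose inequalities, but these require a horizon. I use the monotonicity of the Hawking mass found in those works.

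Here I answer both questions within $SU(2)$ symmetry. Section 2 reduces the constraints to two linear equations. Section 3 proves the energy bound, allowing three unequal axes, arbitrary extrinsic curvature, matter and horizons. Section 4 shows that the constants are optimal and that the measure of size cannot be replaced by the bubble area. Section 5 treats the evolution.

## 2 Bubble Initial Data

### 2.1 General Form

Let $M$ be $\mathbb{CP}^2$ with a point removed, with the usual $SU(2)$ action. The orbits are three spheres, apart from one two sphere, the bubble. Consider smooth invariant data $(g,K)$ obeying the dominant energy condition with $\Lambda=-6/l^2$. In the asymptotically flat case all terms containing $1/l^2$ are omitted.

Write $g=ds^2+g_s$, where $s$ is the distance from the bubble. After a rotation of the left-invariant forms, which may depend on $s$, we have $g_s=\sum a_i^2\sigma_i^2$ with $a_1\ge a_2\ge a_3$. Define

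$$
a=\sqrt{a_1a_2},\quad b=a_3,\quad x=\frac ba\le1,\quad r=2a,\quad \rho=2(a^2b)^{1/3}. \tag{2.1}
$$

An orbit has volume $2\pi^2\rho^3$. Collapsing its shortest Hopf circles leaves a two sphere of area $\pi r^2$.

Let $A$ be the second fundamental form of an orbit in $M$, with trace $H$. Let $K_\Sigma$ be the tangential part of $K$, with trace $\kappa$. The *exterior* is the region outside the outermost orbit with $H=|\kappa|$, or all of $M$ if there is none. Set

$$
r_*=\inf_{\rm exterior} r .
$$

For (1.1), the function $r$ in (2.1) equals the coordinate $r$ where $\gamma\le1$ and exceeds it elsewhere. The bubbles of [3] have no horizon, so all of them have $r_*=r_0$.

With $Z=H^2-\kappa^2$, the Hawking mass is

$$
m=\rho^2+\frac{\rho^4}{l^2}-\frac{\rho^4Z}{9}. \tag{2.2}
$$

I assume the standard falloff, as in [3, 9]. All I need from it is that $H>|\kappa|$ far out, that $\rho\to\infty$ with $\rho(1-x)\to0$, and that $m$ tends to a limit $U$ giving the energy:

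$$
\mathcal E\equiv\frac{8GE}{\pi}=3U .
$$

Let $R_\Sigma$ be the scalar curvature of an orbit, $K_\perp$ the mixed part of $K$, and $\varrho,J$ the matter densities times $8\pi G$. The Hamiltonian and radial momentum constraints are

$$
2\partial_sH=R_\Sigma+\frac{12}{l^2}-H^2-|A|^2+2K_{ss}\kappa+\kappa^2-|K_\Sigma|^2-2|K_\perp|^2-2\varrho,
$$

$$
\partial_s\kappa=HK_{ss}-\langle A,K_\Sigma\rangle-J_s .
$$

The component $K_{ss}$ cancels in $\partial_sZ$. In the exterior $H\varrho\ge\kappa J_s$, and the trace-free parts obey

$$
H|\mathring A|^2+H|\mathring K_\Sigma|^2-2\kappa\langle\mathring A,\mathring K_\Sigma\rangle\ge Z|\mathring A|^2/H .
$$

Put $z=\log(a^2b)$ and $\phi=\log a$. Since $\partial_sz=H>0$, I use $z$ as the radial coordinate and denote $d/dz$ by a dot. Then

$$
\dot Z\le R_\Sigma+\frac{12}{l^2}-Z\left(\frac43+\frac{|\mathring A|^2}{H^2}\right). \tag{2.3}
$$

With $c=(a_1^2+a_2^2)/2a^2\ge1$, the curvature of an orbit satisfies

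$$
b^2R_\Sigma=V(x)-2(c-1)(c+1-x^2)\le V(x),\qquad V(x)\equiv2x^2-\tfrac12x^4 .
$$

In particular $\rho^2R_\Sigma\le4x^{-4/3}V\le6$, so (2.3) gives

$$
\dot m\ge\left(\rho^2+\frac{\rho^4}{l^2}-m\right)\frac{|\mathring A|^2}{H^2}\ge0 . \tag{2.4}
$$

The $a_i$ are locally Lipschitz. Almost everywhere, their logarithmic $s$ derivatives are the diagonal entries of $A$ in a principal frame. Hence $|\mathring A|^2/H^2\ge\frac23(1-3\dot\phi)^2$. In terms of $\mu=b^2Z$, inequality (2.3) therefore implies

$$
\dot\mu\le V(x)+\frac{12b^2}{l^2}-6\mu\dot\phi^2 . \tag{2.5}
$$

At the bubble, smoothness gives $b\sim s/2$ and $H\sim1/s$. Thus $z\to-\infty$ and $\mu\to1/4$ there.

### 2.2 Profiles

Call a locally Lipschitz function $\phi(z)$ on the real line a *profile* if it has the following properties, where $x=e^{z-3\phi}$, $b=e^{z-2\phi}$ and $\rho=2e^{z/3}$:

- $x\le1$ everywhere;
- $\phi$ is bounded and $\dot\phi$ is square integrable near $-\infty$;
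- $\rho(1-x)\to0$ at $+\infty$.

A profile determines two positive functions through the linear equations

$$
\dot\mu_0=V-6\mu_0\dot\phi^2,\quad \mu_0(-\infty)=\tfrac14;\qquad
\dot\mu_1=12b^2-6\mu_1\dot\phi^2,\quad \mu_1(-\infty)=0 . \tag{2.6}
$$

The associated masses

$$
m_0=\rho^2\left(1-\tfrac49x^{-4/3}\mu_0\right),\qquad m_1=\rho^4\left(1-\frac{\mu_1}{9b^2}\right)
$$

obey

$$
\dot m_0=\tfrac23\rho^2\left(1-\tfrac23x^{-4/3}V\right)+\tfrac23(\rho^2-m_0)\frac{\dot x^2}{x^2},\qquad
\dot m_1=\tfrac23(\rho^4-m_1)\frac{\dot x^2}{x^2}. \tag{2.7}
$$

Both are nondecreasing, so they have limits $U_0,U_1$, possibly $+\infty$. Near $-\infty$ the ratio $\mu_1/b^2$ is bounded, so $m_1(-\infty)=0$ and $U_1\ge0$. Under a rescaling of lengths, $U_0$ and $U_1$ have dimensions two and four.

Data with no horizon define a profile directly. If there is a horizon, then $\mu\to0$ on it. Choose an exterior orbit arbitrarily close to it with $\mu\le1/4$, and continue $\phi$ inward from there as a constant. In either case $2e^\phi\ge r_*$, and comparing (2.5) with (2.6) gives

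$$
\mu\le\mu_0+\frac{\mu_1}{l^2},\qquad U\ge U_0+\frac{U_1}{l^2}. \tag{2.8}
$$

Conversely, take a smooth profile which is a smooth function of $e^{2z}$ near $-\infty$, and set

$$
g=\frac{b^2dz^2}{\mu_0+\mu_1/l^2}+e^{2\phi}(\sigma_1^2+\sigma_2^2)+b^2\sigma_3^2,\qquad K=0 . \tag{2.9}
$$

The steps leading to (2.5) are now equalities, so these are vacuum data with $H>0$ and $U=U_0+U_1/l^2$. By (2.6), each $\mu_i$ is smooth in $e^{2z}$. Hence $a$ is even in $s$, while $b$ is odd with slope $1/2$, and the metric is smooth at the bubble. If $\dot\phi>0$ everywhere and $\phi$ has nonzero derivative with respect to $e^{2z}$ at the bubble, it has the form (1.1).

## 3 Energy

For $0<x\le1$ define

$$
f=\tfrac14+x^2-\tfrac18x^4,\qquad k=\frac{V}{2\sqrt f},\qquad
p_0^2=(\sqrt f+k)^2-x^2,\qquad q_0^2=(2\sqrt f+k)^2-x^4 .
$$

These satisfy $xf'=V$, $4p_0^2=q_0^2+3k^2$ and $q_0>k$. Consider the equation

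$$
\frac1{p_0}\operatorname{arsinh}\frac{p_0}{x}=\frac1{q_0}\operatorname{arsinh}\frac{q_0}{x^2}. \tag{3.1}
$$

The right side minus the left tends to $\log2$ as $x\to0$. It is negative at $x=1$, because $p_0<q_0$. So there is a root $x_*\in(0,1)$. At this root, let $T_*$ be $k$ times the common value of the two sides, and set

$$
c_0=6k\,e^{-T_*},\qquad c_1=\sqrt6\,(2-\sqrt3)^{\sqrt3/2}. \tag{3.2}
$$

Any root will do, since $c_0$ will be shown to be optimal. Evaluation by hand gives $x_*\approx0.54$, $c_0\approx1.33$ and $c_1\approx0.78$. The proofs do not use these decimal values.

**Theorem 1.** *All the data of Section 2.1 satisfy*

$$
\mathcal E\ge c_0r_*^2+c_1\frac{r_*^4}{l^2}. \tag{3.3}
$$

By (2.8), it suffices to show that a profile with $2e^\phi\ge r_*$ has $3U_0\ge c_0r_*^2$ and $3U_1\ge c_1r_*^4$.

### 3.1 Static Exteriors

Following Bartnik [10], one expects the lightest configuration to be static wherever the condition $r\ge r_*$ is inactive. For $T>0$ and $q\ge1$, let $p=\frac12\sqrt{q^2+3}$, so that $q/2<p\le q$, and put

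$$
P=\frac{p}{\sinh pT},\quad Q=\frac{q}{\sinh qT},\quad \hat P=p\coth pT,\quad \hat Q=q\coth qT .
$$

The radii $a^2=e^TP^2/Q$ and $b^2=e^TQ$, with lapse $e^{-T}$, describe static vacuum solutions of the kind found by Dobiasch and Maison [11]. The case $q=1$ is Schwarzschild. I will use only the identities derived below.

For this family

$$
z=2\log P-\tfrac12\log Q+\tfrac32T,\qquad \phi=\log P-\tfrac12\log Q+\tfrac12T,\qquad x=\frac QP\le1 .
$$

Define

$$
h=-\partial_Tz=2\hat P-\tfrac12\hat Q-\tfrac32,\qquad j=-\partial_T\phi=\hat P-\tfrac12\hat Q-\tfrac12,
$$

$$
y=\frac jh,\qquad \Phi=\left(\frac{hQ}{P^2}\right)^2 .
$$

Here $h>0$, because $4\hat P^2=\hat Q^2+3+4P^2-Q^2>\hat Q^2+3\ge(\hat Q+3)^2/4$.

The key identity is

$$
d\Phi=(V+6\Phi y^2)\,dz-12\Phi y\,d\phi . \tag{3.4}
$$

To verify it, note that $d\hat P-\hat P\,d\log P=p^2dT+Tp\,dp$, and likewise for $Q$. Since $4p^2-q^2=3$,

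$$
dh=2\hat P\,d\log P-\tfrac12\hat Q\,d\log Q+\tfrac32dT .
$$

As $\sqrt\Phi=he^{T-2\phi}$, this is equivalent to $h\,d\log\sqrt\Phi=(1+2j)\,dz-6j\,d\phi$. Also $P^2-Q^2/4=h+2hj-3j^2$, which gives $V/\Phi+6y^2=2(1+2j)/h$. Together these prove (3.4).

Some signs are needed next. With $\mathcal L(t)=\coth t-1/t$, let

$$
\alpha=-\partial_q\log P=\frac{qT}{4p}\mathcal L(pT)=\frac{q(T\hat P-1)}{4p^2},\qquad
\beta=-\partial_q\log Q=T\mathcal L(qT)=\frac{T\hat Q-1}{q}.
$$

The function $\mathcal L$ is increasing and concave with $\mathcal L(0)=0$. Hence $\beta/4\le\alpha<\beta/2$, and the first inequality is strict for $q>1$. Since $t\coth t$ is increasing and convex, $\partial_q\hat P<\frac12\partial_q\hat Q$. Therefore

$$
\partial_qz=\tfrac12\beta-2\alpha\le0,\quad \partial_q\phi=\tfrac12\beta-\alpha>0,\quad
\partial_qj<0,\quad \partial_Tj=\tfrac12Q^2-P^2<0 . \tag{3.5}
$$

The derivative of $\phi$ with respect to $q$ at fixed $z$ is $D=\partial_q\phi-y\,\partial_qz$. Using $4p^2>q^2$,

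$$
2hD=\beta(\hat P-1)-\alpha(\hat Q-1)>\frac{(1-T)(\hat Q-\hat P)}{q}.
$$

Thus $D>0$ whenever $T\le1$.

Finally I compute the mass. Suppose that $z\to\infty$ and $\rho(1-x)\to0$ along a sequence of points of the family. Then $T\to0$, because $z(T,q)\le z(T,1)$. It follows from $x\to1$ that $qT\to0$ as well. With $\epsilon=(qT)^4+T^2$, Taylor expansion gives

$$
(qT)^2=O(1-x+T^2),\qquad \rho^2=\frac4T\big(1+T+O(\epsilon)\big),\qquad
\tfrac23x^{-2/3}\sqrt\Phi=1-T+O(\epsilon).
$$

Since $\epsilon/T=O(\rho^2(1-x)^2+T)\to0$,

$$
\rho^2\left(1-\tfrac49x^{-4/3}\Phi\right)\to8 . \tag{3.6}
$$

### 3.2 The Asymptotically Flat Bound

Evaluate $f,k,p_0,q_0$ at $x_*$, and let $q_*=q_0/k>1$. By (3.1), at the point $(T_*,q_*)$ we have

$$
P=\frac{x_*}k,\quad Q=\frac{x_*^2}k,\quad \hat P=\frac{\sqrt f+k}k,\quad \hat Q=\frac{2\sqrt f+k}k .
$$

Writing $\phi_*$ for the value of $\phi$ there, it follows that

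$$
j=0,\qquad x=x_*,\qquad \Phi=f(x_*),\qquad e^{2\phi_*}=e^{T_*}/k . \tag{3.7}
$$

Moreover $T_*<k/x_*<1$, because $\operatorname{arsinh}t<t$ and $f>x^2$. Rescale so that $r_*=2e^{\phi_*}$. Then $c_0r_*^2=24$, and I must show that $\phi\ge\phi_*$ implies $U_0\ge8$.

First consider the image $\Omega$ of the strip $0<T\le T_*$, $q\ge1$ in the $(z,\phi)$ plane. At fixed $q$, the value of $z$ decreases from $\infty$ to $z(T_*,q)$. As $q$ increases to infinity, $z(T_*,q)$ decreases strictly to $-\infty$ and $\phi(T_*,q)\to\infty$.

At fixed $z$, the allowed values of $q$ therefore form a half line, on which $\phi$ increases because $D>0$. Along it $qT\to\infty$, since otherwise $z$ would diverge. So $x\to0$ and $\phi\to\infty$.

The strip thus maps diffeomorphically onto the region above a continuous graph. For $z\ge z(T_*,1)$ this graph is the line $x=1$. For smaller $z$ it is the edge $T=T_*$. I regard $\Phi$ and $y$ as functions on $\Omega$.

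The profile lies outside $\Omega$ near $z=-\infty$, because $\phi$ is bounded there. It lies in $\Omega$ for $z\ge z(T_*,1)$, because $x\le1$. It therefore enters $\Omega$ for the last time at some $z_1$ on the edge $T=T_*$. Since $\phi\ge\phi_*$, (3.5) shows that the entry point has $q\ge q_*$.

Let $\bar x=e^{z-3\phi_*}$. For $z\le z_1$ we have $x\le\bar x\le x_*$. As $V$ is increasing on $[0,1]$, (2.6) gives $\dot\mu_0\le V(\bar x)$, and so

$$
\mu_0\le f(\bar x)\qquad (z\le z_1).
$$

On the part of the edge with $q\ge q_*$, we have $y\le0$ and $x\le\bar x\le x_*$. By (3.4),

$$
\partial_q\big(\Phi-f(\bar x)\big)=\big(V(x)-V(\bar x)\big)\partial_qz-6\Phi y\,(D+\partial_q\phi)\ge0 .
$$

The difference $\Phi-f(\bar x)$ vanishes at $q_*$ by (3.7). Hence $\mu_0\le\Phi$ at $z_1$.

Along the rest of the profile, (2.6) and (3.4) give

$$
\frac d{dz}(\Phi-\mu_0)=-6\dot\phi^2(\Phi-\mu_0)+6\Phi(\dot\phi-y)^2 . \tag{3.8}
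$$

So $\mu_0\le\Phi$ for all $z\ge z_1$, and (3.6) yields $U_0\ge8$. This proves $3U_0\ge c_0r_*^2$.

### 3.3 The AdS Bound

Rescale so that $r_*=2$, which gives $\phi\ge0$. I may assume $U_1<\infty$. Define $\tau$ by $d\tau=b\,dz/\sqrt{\mu_1}$, and denote $d/d\tau$ by a prime. Then $m_1=\rho^4(1-z'^2/9)$, and the second equation of (2.6) becomes

$$
z''+z'^2-2z'\phi'+3\phi'^2=6 . \tag{3.9}
$$

Since $0\le m_1<\rho^4$, we have $0<z'\le3$. Thus $\tau$ covers the whole real line.

Write $C=\cosh4\tau$ and $S=\sinh4\tau$, and fix $\tau_*>0$ by $C=\sqrt3$. The following is a $C^1$ solution of (3.9):

$$
\bar\phi=0,\quad \bar z'=\sqrt6\quad(\tau\le\tau_*);\qquad
\bar\phi'=\frac{C-\sqrt3}{S},\quad \bar z'=\frac{3C-\sqrt3}{S}\quad(\tau\ge\tau_*). \tag{3.10}
$$

Choose the constant in $\bar z$ so that $\bar z-3\bar\phi=\frac{\sqrt3}2\log\tanh2\tau$ for $\tau\ge\tau_*$. This makes (3.10) a profile. At large $\tau$,

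$$
\frac{e^{4\bar\phi}}S\to\frac{(2-\sqrt3)^{\sqrt3/2}}{\sqrt2},\qquad S\left(1-\frac{\bar z'^2}9\right)\to\frac{2}{\sqrt3}.
$$

Its mass is therefore $3\bar U_1=16c_1$.

For the given profile, $z'=3-\frac32U_1\rho^{-4}+o(\rho^{-4})$. After a translation of $\tau$, the difference $u=z-\bar z$ tends to zero at $+\infty$. So does $v=\phi-\bar\phi$, since $x\to1$ for both profiles. Subtracting the two copies of (3.9) gives

$$
u''+2(\bar z'-\bar\phi')u'-(2\bar z'-6\bar\phi')v'=-(u-v)'^2-2v'^2 .
$$

Let $w=S$ for $\tau\ge\tau_*$, and $w=\sqrt2\,e^{2\sqrt6(\tau-\tau_*)}$ for $\tau\le\tau_*$. Then $w'=2(\bar z'-\bar\phi')w$. The continuous function $\nu=(2\bar z'-6\bar\phi')w$ equals $2\sqrt6\,w$ for $\tau\le\tau_*$ and the constant $4\sqrt3$ afterwards. Hence

$$
(wu'-\nu v)'\le-\nu'v\le0,
$$

because $v=\phi\ge0$ wherever $\nu'\ne0$.

The quantity $wu'-\nu v$ tends to zero at $-\infty$. At $+\infty$ it tends to a positive multiple of $\bar U_1-U_1$. Thus $3U_1\ge16c_1=c_1r_*^4$, which completes the proof of Theorem 1.

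### 3.4 The Extent of the Squashed Region

The energy also limits how far out the orbits can be distorted.

**Theorem 2.** *Every exterior orbit satisfies*

$$
2\rho^2(1-x)^2\le\mathcal E . \tag{3.11}
$$

*In the asymptotically flat case it also satisfies $\sqrt\mu\le\frac12+x$.*

The proof uses superpotentials, in the spirit of [12]. Let $F(x)>0$ obey

$$
2xFF_x-\tfrac32x^2F_x^2\ge V, \tag{3.12}
$$

and put $\Theta=\mu_0/F^2$. Differentiating with (2.6), and maximizing the result over $\dot\phi$, gives

$$
\dot\Theta\le\frac V{F^2}(1-\Theta). \tag{3.13}
$$

The choice $F=\frac12+x$ satisfies (3.12), with excess $\frac12x(1-x)^2(2+x)$. For this choice $\Theta(-\infty)=1$, and $V$ is integrable near $-\infty$. Hence $\sqrt{\mu_0}\le\frac12+x$ everywhere. With (2.8), this proves the second assertion.

The choice $F=1+\frac12x^2$ satisfies (3.12) with equality. For it, $\Theta\le1$ by the bound just proved, and $\frac23F^2-V=\frac23(1-x^2)^2\ge0$. By (3.13), $\rho^2(1-\Theta)$ is nondecreasing. Its limit is $U_0$, since $F=\frac32x^{2/3}+O((1-x)^2)$. Therefore

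$$
U_0\ge\rho^2\left(1-\frac{(1+2x)^2}{(2+x^2)^2}\right)
=\rho^2(1-x)^2\,\frac{3+2x+x^2}{(2+x^2)^2}\ge\tfrac23\rho^2(1-x)^2 .
$$

Since $U\ge U_0$, this proves (3.11).

## 4 Examples

### 4.1 Example I: The Lightest Bubbles

Take $\phi=\phi_*$ up to the point (3.7), and then follow the curve $q=q_*$. On the first part $\mu_0=f(\bar x)$. On the second part $\dot\phi=y$, which is positive by (3.5), and (3.8) gives $\mu_0=\Phi$. This profile therefore has $3U_0=c_0r_0^2$ exactly. Its two spheres keep a constant size until the circle has opened to $x=x_*$, and the geometry is static beyond that point.

Likewise, (3.10) has $3U_1=c_1r_0^4$. For both profiles, $1-x$ and $\dot x$ are $O(\rho^{-4})$. By (2.7), the remaining mass, $U_1$ or $U_0$ respectively, is finite.

Either profile can be approximated within the smooth family (1.1). Use units with $r_0=2$ and choose any $\eta>0$. Approximate $\dot\phi$ in $L^1\cap L^2$ by smooth positive functions with the following properties:

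- they equal $2\eta e^{2z}$ near $-\infty$;
- they agree with $\dot\phi$ beyond a fixed $z_2$ past the junction;
- they have the same integral as $\dot\phi$ over $(-\infty,z_2]$.

For close approximations $x\le1$ still holds. By (2.6), the values $m_i(z_2)$ converge. By (2.7), differences in $m_i$ do not grow beyond $z_2$. So the energies converge.

These bubbles have $r_0\gamma'(r_0)=1/\eta$. In [3] this number determines the initial acceleration. I conclude:

**Theorem 3.** *There is a universal constant $B$ such that, among the smooth vacuum bubbles (1.1) with any given radius and initial acceleration,*

$$
c_0r_0^2+c_1\frac{r_0^4}{l^2}\le\inf\mathcal E\le
\min\left\{c_0r_0^2+B\frac{r_0^4}{l^2},\ \ Br_0^2+c_1\frac{r_0^4}{l^2}\right\}.
$$

*In flat space the infimum is exactly $c_0r_0^2$. Neither constant in (3.3) can be increased.*

In particular, rapid initial expansion need not cost any extra energy. For comparison, the Burns-LeBrun metric has $\mathcal E=2r_0^2$.

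The limit in which $\gamma$ jumps abruptly from zero to one is the profile $\phi=\max(0,z/3)$. It has $\mu_0(0)=9/8$ and $\mu_1(0)=6$, so

$$
\mathcal E=\tfrac32r_0^2+\frac{r_0^4}{l^2}.
$$

Thus (3.3) is within a factor $1.3$ of the true infimum at every size. The smaller value $\frac12r_0^2(1+r_0^2/l^2)$ quoted for this limit in [3] omits the first term of the mass formula given there, and Theorem 1 excludes it.

### 4.2 Example II: Large Bubbles with Almost No Energy

One might hope to replace $r_*$ by the bubble radius, at least when there is no horizon and the bubble minimizes area. This is impossible.

**Theorem 4.** *For every $r_0$ and $l\le\infty$ there are smooth, time symmetric, $SU(2)\times U(1)$ invariant vacuum data of arbitrarily small energy with no closed minimal hypersurface, whose bubble has area $\pi r_0^2$ and minimizes area in its homology class.*

Set $r_0=2$ and take $z_0$ large and negative. Choose a smooth profile as follows:

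- $\phi=0$ for $z\le z_0-1$;
- on $I=[z_0-1,z_0]$, $\phi$ oscillates within $[0,1]$ and vanishes near the endpoints;
- on $[z_0,z_0+1]$, $\phi$ descends to $z/3$ without going below it;
- $\phi=z/3$ for $z\ge z_0+1$.

The data (2.9) have $H>0$ on every orbit, so the maximum principle excludes closed minimal hypersurfaces. Beyond $\rho_1=2e^{(z_0+1)/3}$ they are exactly Schwarzschild(-AdS). Hence $U<\rho_1^2+\rho_1^4/l^2$, which is as small as desired, whatever the oscillations.

Now fix $z_0$. Integrating (2.6) bounds $\int_I\mu\dot\phi^2dz$ independently of the oscillations. Hölder's inequality gives

$$
\int_I|\dot\phi|^{2/3}dz\le\left(\int_I\mu\dot\phi^2dz\right)^{1/3}\left(\int_I\mu^{-1/2}dz\right)^{2/3}.
$$

Since $b\ge e^{z_0-3}$ on $I$, rapid oscillations make $\int_Ib\,ds=\int_Ib^2\mu^{-1/2}dz$ exceed one. There is then a smooth function $\chi(s)$ which falls from one to zero within $I$ and has $|\partial_s\chi|\le b$.

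The closed two form $\omega=d(\chi\sigma_3)$ extends smoothly over the bubble and restricts to its area form. Its comass is $\max(|\partial_s\chi|/b,\ \chi/a^2)\le1$. So $\omega$ calibrates the bubble, which therefore minimizes area in its class. This proves the theorem.

## 5 Asymptotically Flat Evolution

Theorems 1 and 2 allow arbitrary extrinsic curvature. They therefore hold on every invariant slice of an evolution with conserved energy, in flat space or AdS. A bubble which grows past the radius allowed by (3.3) must be separated from infinity by a horizon or by a smaller two sphere. In flat space one can say more.

Take asymptotically flat vacuum data as in Section 2.1 with no horizon, such as any flat bubble of [3]. Consider their maximal future Cauchy development. Its quotient by $SU(2)$ is two dimensional, and the history $\Gamma$ of the bubble is a timelike boundary on which $\rho=0$. By a *ray* I mean a null geodesic orthogonal to the orbits. Followed to the past, an ingoing ray reaches the initial slice, and an outgoing ray reaches that slice or $\Gamma$.

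Let $\mathcal C$ be the outgoing light cone of an initial orbit with $\rho^2\ge2\mathcal E$. Let $L$ be its affine generator, with $L\rho=1$ initially. Normalize the ingoing rays leaving $\mathcal C$ by $g(L,\underline L)=-2$.

**Theorem 5.** *There is a universal $\delta>0$ such that an ingoing ray leaving $\mathcal C$ at radius $\rho_0$ cannot reach the bubble in affine time less than $\delta(\rho_0-\sqrt{2\mathcal E})$.*

The argument combines Theorem 2 with a flux estimate of Dafermos and Holzegel [8].

By continuity in the slope of the slice, (2.4) holds along rays through untrapped orbits. There $|\mathring A|/H$ is replaced by the ratio of shear to expansion. By Raychaudhuri's equation, the ingoing expansion stays negative. Along an ingoing ray, $m$ starts at or below $U$ and decreases as long as the outgoing expansion is positive. That expansion can vanish only where $m=\rho^2$. Hence every orbit with $\rho^2>U$ is untrapped and has $m\le U$.

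Take such an orbit and follow its two rays to the past. Tilt these compact segments slightly so that they become spacelike, and join them smoothly to the initial slice or to $\Gamma$. The result is an invariant slice which agrees with the initial one far out and has the given orbit in its exterior. Theorem 2 therefore applies to this orbit.

In the region $\rho^2\ge2\mathcal E=6U$, it gives $x\ge1/2$ and

$$
U\ge m\ge\rho^2\left(1-\frac{(1+2x)^2}{9x^{4/3}}\right)\ge-B_1U,
$$

with $B_1$ universal. The last step uses (3.11) and the fact that the bracket vanishes to second order at $x=1$.

Along a ray with affine parameter $\lambda$ in this region, Raychaudhuri's equation and (2.4) give

$$
0\le-\frac d{dz}\log\left|\frac{d\rho}{d\lambda}\right|
=\frac{|\text{shear}|^2}{(\text{expansion})^2}\le\frac{\dot m}{\rho^2-m}\le\frac{\dot m}{5U}.
$$

So $|d\rho/d\lambda|$ changes by at most the factor $B_2=e^{(1+B_1)/5}$. On $\mathcal C$ this gives $L\rho\ge1/B_2$, and hence

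$$
|\underline L\rho|=\frac{1-m/\rho^2}{L\rho}\le(1+B_1)B_2 .
$$

Along the ingoing ray, $|d\rho/d\lambda|$ then stays below $(1+B_1)B_2^2$ until $\rho^2$ falls to $2\mathcal E$. This proves the theorem.

Null infinity is complete in Christodoulou's sense [13] if the affine lengths of these ingoing rays diverge with $\rho_0$. Witten's bubble meets every such ray after a bounded affine time, and that is how it ends null infinity. Theorem 5 shows that this cannot happen here. If one of the present bubbles survives long enough to meet every such ray, then null infinity is complete.

## 6 Discussion

The bubbles of [3] cannot be much lighter than black holes of the same radius. The exact least ratio in flat space is $c_0/3\approx0.44$. The relevant size is that of the smallest two sphere in the exterior, since a large bubble behind a narrow neck can weigh almost nothing. In flat space, no choice of initial acceleration lets a bubble cut off null infinity by running into it.

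Several questions remain. The AdS bound is sharp for very small and very large bubbles, but I have not found the exact infimum at intermediate sizes. Theorem 5 does not exclude a naked singularity on the bubble, nor continued growth of its area behind a neck. All the arguments use $SU(2)$ symmetry, and Example II shows that a bound without symmetry cannot be stated in terms of the least area in the homology class alone.
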